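\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{Reductions to sparse block models: From noisy 3-XOR\\ to near the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

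\begin{document}
\maketitle

\begin{abstract}
We derive statistical-to-computational gaps in block models of constant average degree from one standard assumption: that noisy 3-XOR with linearly many equations is hard. The resulting lower bounds hold against all polynomial-time algorithms. Our main example is the symmetric two-community stochastic block model on $p$-uniform hypergraphs, where $p$ is a large constant and the ratio of the two hyperedge probabilities lies in a fixed compact subset of $(0,2)$. In this model the Kesten--Stigum threshold exceeds the statistical threshold by a factor exponential in $p$. We show that weak recovery, and testing with polynomially small Type~I error, are hard up to a factor $p^{11}$ from the Kesten--Stigum threshold. Similarly, noisy planted $p$-SAT is hard up to clause density $4^p/p^{13}$, while majority vote solves it at density $4^p$. These models have informative marginals of order one or two, which 3-XOR lacks. Our reduction generates these marginals itself, at the price of knowing a small fraction of the labels. The known labels and the observations then depend on one another circularly, and a counting argument shows that this costs only a polynomial factor in $\chi^2$ divergence.
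\end{abstract}

\tableofcontents

\section{Introduction}

A central conjecture about sparse stochastic block models is that no efficient algorithm finds the communities below the \emph{Kesten--Stigum (KS) threshold}, even where exhaustive search succeeds \cite{DKMZ11,ACKZ15}. Much of the evidence comes from lower bounds against low degree polynomials \cite{HS17,BBKMW21,SW25}. Kunisky \cite{Kun24} proved such bounds, for functions of low coordinate degree, in a broad class of generalized block models. That work sorts models by their \emph{marginal order}, the least number of labels about which one observation is informative. Graph and hypergraph block models have marginal order 2, and random 3-XOR has marginal order 3.

To pass from these bounds to all algorithms, one may assume a low degree conjecture for the model at hand \cite{DHSS25,Li26}, although general forms of that conjecture are false \cite{BHJK25}. One would prefer a reduction from an established hard problem. Such reductions are known from variants of planted clique to community detection with polynomially large degrees \cite{HWX15,BB20}, and among XOR and spiked tensor problems \cite{BH26}. We know of none for the symmetric block models of constant degree, which are the original subject of the conjecture.

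Here we give such a reduction for the symmetric hypergraph block model. It transfers hardness from marginal order 3 to marginal orders 2 and 1, and it locates the computational threshold up to a factor polynomial in the hyperedge size, within a gap that is exponential in that size.

\subsection{Sparse Block Models}

For $x\in\{\pm1\}^n$ and a tuple $v\in[n]^r$, write $x_v=(x_{v_1},\dots,x_{v_r})$ and $x^v=\prod_i x_{v_i}$. Model parameters never depend on $n$. Our target is a sparse, two-label, Poissonized form of the generalized block models of \cite{Kun24}.

\begin{definition}[Sparse block model]\label{def:block}
Fix an order $p\ge3$, a density $\Delta>0$, a finite set $\Omega$, and functions $\psi_\omega:\{\pm1\}^p\to\RR_{\ge0}$ of mean 1 for $\omega\in\Omega$.
\begin{enumerate}
\item Under $\PP_n$, draw $x\in\{\pm1\}^n$ uniformly. Each pair $(v,\omega)\in[n]^p\times\Omega$ is then observed an independent Poisson number of times, with mean $\Delta n^{1-p}\psi_\omega(x_v)/|\Omega|$.
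\item Under $\QQ_n$, do the same with every $\psi_\omega$ replaced by 1.
\end{enumerate}
We write $\psi_\omega(a)=\sum_{S\subseteq[p]}\widehat\psi_\omega(S)\prod_{i\in S}a_i$. The model has \emph{marginal order at least 2} if $\widehat\psi_\omega(S)=0$ whenever $|S|=1$.
\end{definition}

Fourier expansion relates these models to the following simpler ones.

\begin{definition}[Parity model]
An \emph{equation of arity $r$ and bias $\theta$} on $x$ is a pair $(v,b)\in[n]^r\times\{\pm1\}$ with $v$ uniform and $\EE[b\mid v]=\theta x^v$. A \emph{parity model} is a finite list of classes $(r_j,\Delta_j,\theta_j)$ with $r_j\ge1$ and $\Delta_j>0$. Under $\PP_n$, draw $x$ uniformly and observe, for each $j$, $\lceil\Delta_jn\rceil$ independent equations of arity $r_j$ and bias $\theta_j$ on $x$. Under $\QQ_n$, all biases are zero.
\end{definition}

\subsection{Polynomial-Time Algorithms}

All algorithms may be randomized. We use two notions of hardness.

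\begin{definition}[Hardness]\label{def:hard}
\emph{Recovery with overlap $\tau$ is hard} if every polynomial-time estimator $\widehat x\in\{\pm1\}^n$ has $\PP_n[|\langle\widehat x,x\rangle|\ge\tau n]\to0$. \emph{Weak recovery is hard} if this holds for every $\tau>0$. \emph{Testing is hard} if there is a constant $A$ such that every polynomial-time test with $\QQ_n[\text{accept}]=O(n^{-A})$ has $\PP_n[\text{accept}]\to0$.
\end{definition}

Some requirement that the Type~I error be small is necessary, since short cycle counts have a constant advantage below the KS threshold. Our only unproved hypothesis is the following.

\begin{assumption}[Noisy 3-XOR]\label{ass}
For all constants $\Delta>0$ and $\theta\in(0,1)$, no polynomial-time test for the parity model with the single class $(3,\Delta,\theta)$ has Type~I and Type~II errors that both tend to zero along an infinite sequence of $n$.
\end{assumption}

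This is a weak form of the sparse LPN assumption, which goes back to Feige \cite{Fei02} and Alekhnovich \cite{Ale03}. Known polynomial-time algorithms need about $n^{3/2}$ equations, while we assume hardness only for $O(n)$. Allowing repeated indices is immaterial: there are $O(1)$ such equations in expectation, and their signs can be enumerated.

\subsection{Main Results: General Theory}

Our first theorem says that a parity model is hard if its short equations have a small signal-to-noise ratio. Its long equations may carry far more signal than is needed to determine $x$ approximately.

\begin{theorem}[Reduction to parity models]\label{thm:parity}
There is an absolute constant $c>0$ for which the following holds. Let $\eps,\gamma\in(0,1/100]$. Suppose the classes of a parity model are partitioned into \emph{faint} classes, with $|\theta_j|\le1/(5r_j^2)$, and \emph{long} classes, with $r_j\ge1/\gamma$ and $|\theta_j|\le1-20\gamma$. Suppose also that
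\begin{equation}\label{eq:cond}
\sum_{j\text{ faint}}\Delta_j\theta_j^2r_j^4\,\eps^{\max(r_j-2,0)}\le c\,\eps^4,
\qquad
\sum_{j\text{ long}}\Delta_jr_j\,\eps^{\gamma r_j}\le c\,\eps.
\end{equation}
Then, under Assumption~\ref{ass}, recovery with overlap $3\eps$ is hard. If every $r_j\ge2$, then testing and weak recovery are also hard.
\end{theorem}

\begin{theorem}[Reduction to sparse block models]\label{thm:block}
For each $\delta\in(0,1)$ there is $p_0$ such that the following holds for $p\ge p_0$. Suppose a sparse block model satisfies, for some $0<\lambda\le2^{2-p}$ and all $\omega$,
\[
\sum_{S\ne\emptyset}|\widehat\psi_\omega(S)|\le1-\delta,\qquad
\max_{S\ne\emptyset}|\widehat\psi_\omega(S)|\le\lambda,\qquad
\Delta\lambda^2\le2p^{-13}.
\]
Then, under Assumption~\ref{ass}, recovery with overlap $3/p^2$ is hard. If the marginal order is at least 2, then testing and weak recovery are also hard.
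\end{theorem}

\begin{remark}
The reductions preserve $n$ and make polynomially many calls to the given algorithm. If noisy 3-XOR at constant density requires time $2^{\Omega(n)}$, as the lower bounds of \cite{Kun24} suggest, then so does every problem shown to be hard here.
\end{remark}

It is essential that \eqref{eq:cond} involves $\Delta_j\theta_j^2$, as the KS threshold does. Equations of arity 2 are easy to simulate when $\Delta|\theta|<1/2$: the uncorrupted ones form small components, each of which can be treated as one variable. In our applications $\Delta|\theta|$ can be exponentially large in $p$, and these components percolate.

The proof has three steps. First, the reduction samples the short equations using labels of its own. It then forgets all but a set $F$ of about $\eps n$ labels, chosen so that the others are exactly uniform given what it remembers. The forgotten labels can be replaced by the secret of a 3-XOR instance.

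Second, a longer equation with at most two indices outside $F$ is in effect a short equation. It must be sampled before $F$ is chosen, yet whether it is short depends on $F$. We sample part of each such equation in advance and fill in its other indices from $F$ afterwards. This does not produce the correct law. We show, however, that for \emph{any} rule for choosing $F$ the $\chi^2$ divergence is at most polynomial in $n$.

Third, resampling a small fraction of the equations makes a polynomial divergence harmless.

\subsection{Main Results: Applications}

\subsubsection{Hypergraph Stochastic Block Models}

\begin{definition}[Symmetric hypergraph block model]
Fix $p\ge3$ and $\alpha,\beta>0$, and put
\[
d=\beta+2^{1-p}(\alpha-\beta),\qquad
\SNR=\frac{(p-1)(\alpha-\beta)^2}{2^{p-1}\big(\alpha+(2^{p-1}-1)\beta\big)}.
\]
Under $\PP_n$, draw $x\in\{\pm1\}^n$ uniformly. Each $p$-subset of $[n]$ is independently a hyperedge, with probability $\alpha/\binom n{p-1}$ if $x$ is constant on it and $\beta/\binom n{p-1}$ otherwise. Under $\QQ_n$, every such probability is $d/\binom n{p-1}$.
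\end{definition}

The KS threshold is $\SNR=1$. Above it, weak recovery is possible in polynomial time \cite{PZ21,SZ22}. Below it, functions of coordinate degree $O(n/\log n)$ cannot strongly separate $\PP_n$ from $\QQ_n$ \cite{Kun24}. Further evidence of a gap for large $p$ comes from reconstruction on hypertrees \cite{GP23,GP24}.

\begin{theorem}[Gap for the hypergraph block model]\label{thm:hsbm}
For each $\delta\in(0,1)$ there is $p_0$ such that the following hold whenever $p\ge p_0$ and $\delta\le\alpha/\beta\le2-\delta$.
\begin{enumerate}
\item If $\SNR\le p^{-11}$, then testing and weak recovery are hard under Assumption~\ref{ass}.
\item If $\SNR\ge p^32^{-p}$, then exhaustive search achieves overlap $1-3/p$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The second part is a routine union bound, included to exhibit the gap. For a fixed ratio $\alpha/\beta\in(0,2)\setminus\{1\}$, average degree $2^pp^{O(1)}$ suffices statistically, whereas the degree needed by efficient algorithms is $4^p$ up to factors polynomial in $p$. The case $\alpha<\beta$ is noisy planted hypergraph 2-coloring.

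\subsubsection{Planted Satisfiability}

\emph{Planted $p$-SAT with noise $\eta\in(0,1)$} is the sparse block model with $\Omega=\{\pm1\}^p$ and $\psi_\omega(a)$ proportional to $1-(1-\eta)\One\{a=\omega\}$. The pair $(v,\omega)$ is the clause that forbids $x_v=\omega$. Thus there are about $\Delta n$ clauses, all clauses satisfied by $x$ are equally likely, and each violated clause is $\eta$ times as likely as a satisfied one.

\begin{theorem}[Hardness of planted satisfiability]\label{thm:sat}
Fix $\eta\in(0,1)$ and let $p$ be sufficiently large. If $\Delta\le4^p/p^{13}$, then recovery with overlap $3/p^2$ in planted $p$-SAT with noise $\eta$ is hard under Assumption~\ref{ass}.
\end{theorem}

This model has marginal order 1, so majority vote always achieves some positive overlap. At $\Delta=4^p$ its overlap tends to 1 as $p$ grows. The theorem is therefore tight up to a polynomial in $p$. Reductions in the opposite direction, from planted constraint satisfaction to noisy XOR, are a familiar algorithmic tool \cite{FPV15}.

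\begin{remark}[What remains open]
We do not prove the full KS conjecture. We lose a factor $p^{11}$, our $p_0$ is very large, and we do not treat graphs with many communities or noiseless planted SAT. Our testing results exclude Type~I error $n^{-A}$, and not every Type~I error that tends to zero.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

For a set $F\subseteq[n]$, $x_F$ is the restriction of $x$ to $F$. For a tuple $v\in[n]^r$ and a set of positions $T\subseteq[r]$, $v_T$ is the corresponding subtuple. We write $\|J\|_{\infty\to1}=\max_{w,w'\in\{\pm1\}^n}w^\top Jw'$. Throughout, $n$ is large in terms of the model parameters. Real computations are carried out to polynomially many bits. This causes exponentially small errors in total variation, which we ignore.

\subsection{Ising Measures as Mixtures of Subcubes}

The next lemma combines two known devices. One is the Hubbard--Stratonovich decomposition of an Ising measure into product measures, as used by Bauerschmidt and Bodineau \cite{BaBo19}. The other is the use of Grothendieck's inequality in place of spectral bounds for sparse matrices, as in Gu\'edon and Vershynin \cite{GV16}.

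\begin{lemma}\label{lem:subcube}
Let $x\in\{\pm1\}^n$ have law proportional to $\phi(x_W)\exp(\frac12x^\top Jx+\langle g,x\rangle)$, where $W\subseteq[n]$, $\phi\ge0$, and $J$ is symmetric with zero diagonal. A polynomial-time algorithm, given $(x,W,J,g)$, outputs a random set $F_0$ such that the coordinates outside $F_0$ are independent and uniform conditional on $(F_0,x_{F_0})$, and
\[
\EE|F_0|\le|W|+2\|g\|_1+9\sqrt{n(\|J\|_{\infty\to1}+1)}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\|J\|_{\infty\to1}+1$. By semidefinite duality and Grothendieck's inequality, whose constant is less than 2,
\[
\min_{\substack{D\text{ diagonal}\\ D+J\succeq0}}\Tr D
=\max_{\substack{X\succeq0\\ X_{uu}=1}}\langle-J,X\rangle\le2\|J\|_{\infty\to1}.
\]
So we can compute a positive diagonal $D$ with $M=D+J\succ0$ and $\Tr D\le2\zeta$. Draw $y\sim\mathcal N(g+Mx,M)$. As a function of $x$, the density of $y$ is proportional to $\exp(\langle y-g,x\rangle-\frac12x^\top Mx)$. Since $x^\top Dx$ is constant, the law of $x$ given $y$ is proportional to $\phi(x_W)e^{\langle y,x\rangle}$.

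Put all of $W$ in $F_0$. Independently for each $u\notin W$, leave $u$ out of $F_0$ with probability $e^{-|y_u|-y_ux_u}$. This factor cancels the dependence of $e^{\langle y,x\rangle}$ on $x_u$. The coordinates left out are therefore uniform given $(y,F_0,x_{F_0})$, and hence given $(F_0,x_{F_0})$.

A vertex $u\notin W$ enters $F_0$ with probability at most $2|y_u|$, and
\[
\EE\|y\|_1\le\|g\|_1+\Tr D+\|J\|_{\infty\to1}+\sum_u\sqrt{D_{uu}}\le\|g\|_1+3\zeta+\sqrt{2n\zeta}.
\]
This proves the bound when $\zeta\le n$. Otherwise the bound is trivial.
\end{proof}

\subsection{Reverse Hypercontractivity}

We need the following inequality of Mossel, Oleszkiewicz and Sen \cite{MOS13}. The value of the exponent does not matter to us, which permits a short proof.

\begin{lemma}\label{lem:rh}
Let $(X_i,Y_i)_{i\le m}$ be independent pairs taking finitely many values. Suppose the law of each pair is at least $a>0$ times the product of its marginals. Let $N=\lceil4/a^2\rceil+1$. Then, for all functions $u,w\ge0$,
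\[
\EE\big[u(X)^Nw(Y)^N\big]\ge\big(\EE u(X)\cdot\EE w(Y)\big)^N.
\]
\end{lemma}

\begin{proof}
By conditioning on all but one pair and inducting, it suffices to treat $m=1$. Normalize so that $\EE u=\EE w=1$. The function
\[
\Phi(t)=t^N-1-N(t-1)=(t-1)^2\sum_{i=0}^{N-2}(N-1-i)t^i
\]
is nonnegative and convex on $[0,\infty)$. It is at least $\frac N2(t-1)^2$ for $t\le1$, and at least $\frac{2N}{a^2}(t-1)^2$ for $t\ge1$. By the AM--GM inequality, $N(s-1)(t-1)\ge-\frac a2(\Phi(s)+\Phi(t))$ for all $s,t\ge0$. By the hypothesis and Jensen's inequality, $\EE\Phi(uw)\ge a\max\{\EE\Phi(u),\EE\Phi(w)\}$. Hence
\[
\EE(uw)^N-1=N\,\EE(u-1)(w-1)+\EE\Phi(uw)\ge0.\qedhere
\]
\end{proof}

\subsection{Signed Designs}

A \emph{design} on $[r]$ is a real function $\kappa$ on the subsets of $[r]$ such that
\begin{equation}\label{eq:design}
\sum_{T\supseteq B}\kappa(T)=1\qquad\text{for all }B\subseteq[r]\text{ with }|B|\le2.
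\end{equation}
Its \emph{norm} is $\Lambda=\sum_T|\kappa(T)|$.

\begin{lemma}\label{lem:design}
For every $r\ge1$ there is a design supported on $\{|T|\le2\}$ with $\Lambda\le2r^2$. If $\gamma\le1/100$ and $r\ge1/\gamma$, there is a design supported on $\{|T|\le(1-\gamma)r\}$ with $\Lambda\le1+18\gamma$.
\end{lemma}

\begin{proof}
For $r=1$, put weight 1 on $T=\{1\}$. Otherwise take integers $0\le t_0<t_1<t_2\le r$. Spread the Lagrange weight $\ell_i=\prod_{k\ne i}\frac{r-t_k}{t_i-t_k}$ evenly over the sets of size $t_i$. The fraction of $t$-subsets that contain $B$ is a polynomial in $t$ of degree $|B|$, with value 1 at $t=r$. Interpolation therefore gives \eqref{eq:design}. Since $\ell_0,\ell_2\ge0\ge\ell_1$ and the weights sum to 1, we have $\Lambda=1+2|\ell_1|$.

The nodes $(0,1,2)$ give $|\ell_1|=r(r-2)$. The nodes $(0,\lfloor r/2\rfloor,r-\lceil\gamma r\rceil)$ give $|\ell_1|\le\frac{r\cdot2\gamma r}{0.49r\cdot0.48r}\le9\gamma$.
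\end{proof}

\subsection{Equations of Higher Arity}

Multiplying equations to change their arity is standard; see \cite{BH26} for a systematic treatment.

\begin{lemma}\label{lem:arity}
Fix $r\ge3$, $C>0$ and $\theta\in(0,1)$. There are $\Delta_*>0$, $\theta_*\in(0,1)$ and a polynomial-time algorithm with the following property. The input is a set $H\subseteq[n]$ with $|H|\ge n/2$, and $\lceil\Delta_*n\rceil$ equations of arity 3 and bias $\theta_*$ on $z$, drawn independently of $H$. Up to $o(1)$ in total variation, the output consists of $\lceil Cn\rceil$ independent equations on $z$ of each arity $3,\dots,r$, with bias $\theta$ and indices uniform in $H$. The same holds with both biases replaced by zero.
\end{lemma}

\begin{proof}
Keep the equations whose indices lie in $H$, and split them into constantly many groups. Suppose we have $m\ge8n$ equations of arity $k$ and $m$ fresh equations of arity 3. Pair as many as possible so that the last index of the former equals the first index of the latter, looking only at these indices. Multiplying each pair cancels the common index. This gives independent equations of arity $k+1$ with uniform indices, and the biases multiply.

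If $u\in H$ occurs $a_u$ and $b_u$ times in the two roles, there are $m-\frac12\sum_u|a_u-b_u|$ pairs. This has mean at least $m-\frac12\sqrt{2mn}\ge3m/4$, so by bounded differences it is at least $m/2$ with probability $1-o(1)$. Iterate, with $\Delta_*$ large and $\theta_*^{r-2}\ge\theta$. Finally, lower each bias to $\theta$ by random sign flips.
\end{proof}

\section{Main Reduction}

\subsection{Marked Equations and Records}

Fix a parity model as in Theorem~\ref{thm:parity}. Give each faint class the first design of Lemma~\ref{lem:design}, and each long class the second. Call these $\kappa_j$, with norms $\Lambda_j$, and put
\[
\vartheta_j=\frac{\theta_j\Lambda_j}{1-\gamma}.
\]
Then $|\vartheta_j|\le1/2$ for faint classes, and $|\vartheta_j|\le1-\gamma$ for all classes.

A \emph{marked equation} of class $j$ is a triple $e=(T,v,b)$ with $T\subseteq[r_j]$. We call the indices $v_T$ \emph{anchored} and the indices $v_{T^c}$ \emph{free}. Let $Y$ denote a list containing $\lceil\Delta_jn\rceil$ marked equations of each class $j$. Under the reference law $\sQ$ these are independent, the mark $T$ has probability $|\kappa_j(T)|/\Lambda_j$, and $(v,b)$ is uniform and independent of $T$. The law $\sP_x$ has density $L_x(Y)=\prod_{e\in Y}L_x(e)$ with respect to $\sQ$, where
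\[
L_x(T,v,b)=1+\vartheta_{j,T}\,b\,x^v,\qquad\vartheta_{j,T}=\vartheta_j\sgn\kappa_j(T).
\]
By \eqref{eq:design} with $B=\emptyset$, erasing the marks under $\sP_x$ leaves equations of bias $\theta_j/(1-\gamma)$.

Let $f$ be the largest integer with $f\le\eps n$ and $f\equiv n\pmod 2$. Call $F\subseteq[n]$ \emph{admissible} if $|F|=f$ and $F^c$ is a union of pairs $\{2i-1,2i\}$. Every set of size at most $\eps n/3$ lies in an admissible set. For admissible $F$, define the \emph{record} of a marked equation by
\[
\rho_{x,F}(T,v,b)=
\begin{cases}
(T,\;v_T,\;b\,x^{v_{T^c}})&\text{if every free index lies in }F,\\
\bot&\text{otherwise.}
\end{cases}
\]
We call $\bot$ the \emph{empty} record, and write $\rho_{x,F}(Y)$ for the list of all records.

Under $\sP_x$, a record of class $j$ is nonempty with mark $T$ with probability $(f/n)^{r_j-|T|}|\kappa_j(T)|/\Lambda_j$. Given this, its last two entries form an equation of arity $|T|$ and bias $\vartheta_{j,T}$ on $x$. In particular, \emph{the law of the records does not depend on $F$}. We denote this law by $\mu_x$.

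\subsection{The Simulation}

Suppose $x$ is uniform and $\rho\sim\mu_x$. The law of $x$ given $\rho$ is proportional to the product of $1+\vartheta_{j,T}\,s\,x^u$ over the nonempty records $(T,u,s)$. Let $W$ be the set of anchored indices of the nonempty long records. The long factors depend only on $x_W$. Each faint factor is proportional to $\exp(\artanh(\vartheta_{j,T})\,s\,x^u)$, where $u$ has at most two entries. So the law of $x$ given $\rho$ has the form in Lemma~\ref{lem:subcube}, with $W,J,g$ computable from $\rho$.

Apply that lemma to obtain $F_0$. If $|F_0|>\eps n/3$, declare failure. Otherwise enlarge $F_0$ to an admissible set $F$ by a fixed rule that depends only on $F_0$. Write $R(F\mid x,\rho)$ for the probability of obtaining $F$, so that
\begin{equation}\label{eq:subprob}
\sum_FR(F\mid x,\rho)\le1.
\end{equation}
We call $K=(\rho,F,x_F)$ the \emph{state}.

\begin{proposition}\label{prop:state}
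Given $K$, the vector $x_{F^c}$ is uniform. If $c$ is small enough, failure has probability at most $1/2$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:subcube}, because $F$ is a function of $F_0$.

For the second, let $V$ be the sum of $\vartheta_j^2$ over the nonempty faint records. By \eqref{eq:cond},
\[
\EE|W|\le c\eps n+O(1),\qquad\EE V\le5c\eps^4n+O(1).
\]
Condition on $x$ and on everything in $\rho$ except the signs. For fixed $w,w'\in\{\pm1\}^n$, the quantity $w^\top Jw'$ is a sum of independent terms, at most one for each nonempty faint record. Each term has absolute value at most $4|\vartheta_j|$ and mean at most $4\vartheta_j^2$. Hoeffding's lemma and the maximal inequality over $4^n$ pairs show that $\|J\|_{\infty\to1}$ has conditional expectation at most $4V+7\sqrt{nV}$. The same argument gives the same bound for $\|g\|_1=\max_w\langle g,w\rangle$.

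Both norms thus have expectation at most $C\sqrt c\,\eps^2n$ for an absolute constant $C$. Lemma~\ref{lem:subcube} and Jensen's inequality give $\EE|F_0|\le C'c^{1/4}\eps n$ for an absolute constant $C'$. Markov's inequality finishes the proof.
\end{proof}

We next complete the records to equations, independently of one another. In the \emph{planted completion}, each equation is drawn from $\sP_x$ conditioned on its record. Explicitly:
\begin{enumerate}
\item For a nonempty record $(T,u,s)$, set $v_T=u$, draw the free indices uniformly from $F$, and set $b=s\,x^{v_{T^c}}$.
\item For an empty record, draw $(T,v)$ from $\sQ$ conditioned on some free index lying outside $F$. Then draw $b$ with mean $\vartheta_{j,T}x^v$.
\end{enumerate}
The \emph{null completion} is the same, except that $b$ is uniform in the second case. Its law depends only on $K$.

Let $\sS_1$ be the law of $(x,Y)$ under the planted completion, and $\sS_0$ the law of $Y$ under the null completion. We restrict both to the event of no failure, without renormalizing. Their common total mass is at least $1/2$.

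\begin{proposition}\label{prop:sim}
There are $\Delta_*>0$, $\theta_*\in(0,1)$ and a polynomial-time algorithm whose input is an instance of the model $(3,\Delta_*,\theta_*)$, with the following properties. On a planted input with secret $z$, it outputs $Y$ without its marks, where $(x,Y)$ has the normalized law $\sS_1$ for a vector $x$ that differs from $z$ in at most $\eps n$ coordinates. On a null input, it outputs $Y$ without its marks, where $Y$ has the normalized law $\sS_0$. Both statements hold up to $o(1)$ in total variation.
\end{proposition}

\begin{proof}
Sample a state $K$ using a private uniform vector, retrying up to $n$ times after failures. Define $x$ to equal the stored values on $F$ and to equal $z$ on $F^c$. By Proposition~\ref{prop:state}, $(x,K)$ has the correct joint law. Nonempty records can be completed from $K$ alone.

Consider an empty record of class $j$. Draw $v$ as prescribed, discard $T$, and let $B=\{i:v_i\notin F\}$. Given $v$, the discarded mark has law proportional to $|\kappa_j(T)|\One\{T\not\supseteq B\}$. So $b$ must have mean $\theta_Bx^v$, where
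\[
\theta_B=\vartheta_j\,\frac{\sum_{T\not\supseteq B}\kappa_j(T)}{\sum_{T\not\supseteq B}|\kappa_j(T)|}.
\]
If $|B|\le2$, then $\theta_B=0$ by \eqref{eq:design}, and we output a uniform sign.

If $|B|\ge3$, take a fresh equation $(u,s)$ of arity $|B|$ and bias $1-\gamma$ from Lemma~\ref{lem:arity}, with $H=F^c$. Replace $v_B$ by $u$, which does not change its law. Let $b$ be the product of $s$, of $x^{v_{B^c}}$, and of an independent sign with mean $\theta_B/(1-\gamma)$. On a planted input, $b$ has the required mean. On a null input, it is uniform.
\end{proof}

\subsection{Divergence Bounds}

Given $x$, the probability that the simulation produces $F$ and then $Y$ is
\[
\mu_x(\rho)\cdot R(F\mid x,\rho)\cdot\frac{\sP_x(Y)}{\mu_x(\rho)},\qquad\text{where }\rho=\rho_{x,F}(Y).
\]
Summing over admissible $F$ gives
\begin{equation}\label{eq:Z}
\sS_1(x,Y)=2^{-n}\,\sP_x(Y)\,Z_x(Y),\qquad Z_x(Y)=\sum_FR\big(F\mid x,\rho_{x,F}(Y)\big).
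\end{equation}
One may think of $Z_x(Y)$ as the expected number of sets that reproduce themselves from their own records. The next lemma is the heart of the argument. It uses nothing about $R$ except \eqref{eq:subprob}.

\begin{lemma}[Counting self-consistent sets]\label{lem:count}
Fix $x,x'\in\{\pm1\}^n$. Let $\nu$ be either $\sP_x$ or the probability measure proportional to $L_xL_{x'}\sQ$. Then
\[
\EE_\nu[Z_xZ_{x'}]\le(n+1)^{16}.
\]
In particular, $\EE_{\sP_x}Z_x^2\le(n+1)^{16}$.
\end{lemma}

\begin{proof}
For admissible $F,F'$, give each vertex $u$ the \emph{color} $(x_u,x'_u,\One_F(u),\One_{F'}(u))$. The \emph{profile} of $(F,F')$ is the vector of the 16 color counts.

We claim that the joint law of $(\rho_{x,F}(Y),\rho_{x',F'}(Y))$ under $\nu$ depends on $(F,F')$ only through the profile. The equations are independent under $\nu$, so consider one of them, and fix $(T,v_T,b)$. Its probability and its two records are then functions of the colors of its free indices. These functions do not depend on $(F,F')$, because a record never asks whether an anchored index lies in $F$ or $F'$. The number of ways to choose free indices with given colors is determined by the profile. This proves the claim.

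Write $\nu_\pi$ for the joint law of the records under profile $\pi$. By \eqref{eq:subprob},
\[
\EE_\nu[Z_xZ_{x'}]
=\sum_\pi\EE_{(\rho,\rho')\sim\nu_\pi}\sum_{(F,F')\text{ of profile }\pi}R(F\mid x,\rho)\,R(F'\mid x',\rho')
\le\sum_\pi1.
\]
There are at most $(n+1)^{16}$ profiles.
\end{proof}

We also need to know that $\sS_0$ resembles pure noise, even though it contains a planted signal on $F$. We compare its second moment with the part of the planted second moment that comes from small overlaps. The latter is the quantity behind the Franz--Parisi criterion of \cite{BEH22}.

\begin{lemma}[Null divergence]\label{lem:null}
If every $r_j\ge2$ and $c$ is small enough, then $\EE_\sQ(d\sS_0/d\sQ)^2\le2(n+1)^{19}$.
\end{lemma}

\begin{proof}
Write $\langle\cdot,\cdot\rangle_\sQ$ for the inner product of $L^2(\sQ)$. Let $G^0_K$ and $G^1_{K,x}$ be the densities of the null and planted completions with respect to $\sQ$. Take two independent copies $(x,K)$ and $(x',K')$, with the densities set to zero upon failure. The quantity to be bounded is $\EE\langle G^0_K,G^0_{K'}\rangle_\sQ$.

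Let $\sigma_u=x_ux'_u$. Let $\mathcal E$ be the event that $\sigma$ sums to zero on each of the three cells $F\setminus F'$, $F'\setminus F$ and $(F\cup F')^c$. These cells have even size by admissibility. Given $(K,K')$, the vector $\sigma$ is uniform on their union, by Proposition~\ref{prop:state}. So $\mathcal E$ has conditional probability at least $(n+1)^{-3}$. On $\mathcal E$, the overlap $\tau=\langle x,x'\rangle/n$ satisfies $|\tau|\le|F\cap F'|/n\le\eps$.

We claim that, on $\mathcal E$,
\begin{equation}\label{eq:equal}
\langle G^0_K,G^0_{K'}\rangle_\sQ=\langle G^1_{K,x},G^1_{K',x'}\rangle_\sQ.
\end{equation}
Both sides factor over equations. For one equation, each density has the form $h(T,v)(1+b\,\xi(T,v))$, where $h$ is the same for the two completions. The corresponding factor is $\EE_\sQ[hh'(1+\xi\xi')]$.

If both records are nonempty, the two completions coincide. Otherwise $\xi\xi'=0$ for the null completions, and we must show that $\EE_\sQ[hh'\xi\xi']=0$ for the planted ones. Fix $(T,v_T)$. Then $\xi\xi'$ is a constant multiple of $\sigma^{v_{T^c}}$. The product $hh'$ depends on each free index only through its membership in $F$ and in $F'$, and it vanishes when all free indices lie in $F\cap F'$. For every other membership pattern, some free index ranges over a cell on which $\sigma$ sums to zero. This proves \eqref{eq:equal}.

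All these inner products are nonnegative. Using \eqref{eq:equal}, then \eqref{eq:Z}, and then Lemma~\ref{lem:count}, we obtain
\begin{align*}
\EE\langle G^0_K,G^0_{K'}\rangle_\sQ
&\le(n+1)^3\,\EE\Big[\One\{|\tau|\le\eps\}\,\langle G^1_{K,x},G^1_{K',x'}\rangle_\sQ\Big]\\
&=(n+1)^3\,\EE_{x,x'}\Big[\One\{|\tau|\le\eps\}\,\langle L_xZ_x,L_{x'}Z_{x'}\rangle_\sQ\Big]\\
&\le(n+1)^{19}\,\EE_{x,x'}\Big[\One\{|\tau|\le\eps\}\,\langle L_x,L_{x'}\rangle_\sQ\Big],
\end{align*}
where $x,x'$ are independent and uniform. For $|\tau|\le\eps$,
\[
\langle L_x,L_{x'}\rangle_\sQ=\prod_j(1+\vartheta_j^2\tau^{r_j})^{\lceil\Delta_jn\rceil}
\le\exp\Big(\tau^2\sum_j\lceil\Delta_jn\rceil\vartheta_j^2\eps^{r_j-2}\Big)\le e^{n\tau^2/4}.
\]
The last step uses \eqref{eq:cond}, together with $r_j-2\ge\gamma r_j$ for long classes. Finally, $\sqrt n\,\tau$ is 1-subgaussian, so $\EE e^{n\tau^2/4}\le\sqrt2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}: Parity Models}

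\begin{proof}
Let $N$ be the exponent of Lemma~\ref{lem:rh} for $a=\gamma/2$, and let $A=34N+22$. Let $\mathcal A$ be a polynomial-time algorithm of one of two kinds:
\begin{itemize}
\item an estimator, which \emph{succeeds} when it achieves overlap $3\eps$;
\item if every $r_j\ge2$, a test with Type~I error $O(n^{-A})$, which \emph{succeeds} when it accepts.
\end{itemize}
Suppose that $\mathcal A$ succeeds under $\PP_n$ with probability at least $q>0$ for infinitely many $n$. We restrict attention to those $n$ and contradict Assumption~\ref{ass}.

We may assume that the success probability is the same for every $x$. To arrange this, replace each equation $(v,b)$ by $(v,b\,w^v)$ for a uniform $w\in\{\pm1\}^n$, and multiply any estimate entrywise by $w$. This operation preserves $\QQ_n$.

\emph{Resampling.} Given $Y$, form $X$ by erasing the marks and replacing each equation, independently with probability $\gamma$, by a uniformly random one of the same arity. If $Y\sim\sQ$, then $X\sim\QQ_n$. If $Y\sim\sP_x$, then $X$ has the law of our parity model given $x$. In the latter case the law of each $X_i$ is at most twice the uniform law, so the pairs $(X_i,Y_i)$ satisfy the hypothesis of Lemma~\ref{lem:rh} with $a=\gamma/2$.

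Let $\mathcal B_x$ be the set of $Y$ given which $\mathcal A(X)$ succeeds with probability less than $n^{-17N}$. Apply Lemma~\ref{lem:rh} with $u(X)^N$ equal to the success probability given $X$, and with $w=\One_{\mathcal B_x}$. Since $\EE u\ge\EE u^N\ge q$, we get $n^{-17N}\ge(q\,\sP_x[\mathcal B_x])^N$. Thus $\sP_x[\mathcal B_x]\le n^{-17}/q$. By \eqref{eq:Z}, Lemma~\ref{lem:count} and Cauchy--Schwarz,
\[
\sS_1[Y\in\mathcal B_x]\le(n+1)^8\sqrt{n^{-17}/q}=o(1).
\]

Given a 3-XOR instance, run the algorithm of Proposition~\ref{prop:sim} once. Then run $\mathcal A$ on $n^{17N+1}$ independent resamplings of its output. Normalizing $\sS_0$ or $\sS_1$ costs a factor of at most 2. So on a planted input, some run succeeds with probability $1-o(1)$.

\emph{Tests.} Declare the input planted if some run accepts. By Lemma~\ref{lem:null} and Cauchy--Schwarz, one run accepts under $\sS_0$ with probability $O(n^{(19-A)/2})=O(n^{-17N-3/2})$. A union bound shows that a null input is declared planted with probability $o(1)$.

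\emph{Estimators.} On a planted input, a successful run has $|\langle\widehat x,z\rangle|\ge3\eps n-2\eps n=\eps n$. Take $n$ further 3-XOR equations $(v,b)$. Declare the input planted if some estimate has $|\sum b\,\widehat x^{\,v}|\ge\theta_*\eps^3n/2$. Each term has mean $\theta_*(\langle\widehat x,z\rangle/n)^3$ on a planted input, and mean zero on a null input. By Hoeffding's inequality and a union bound, both errors are $o(1)$.

In either case Assumption~\ref{ass} fails.

\emph{Weak recovery.} Suppose every $r_j\ge2$ and an estimator achieves overlap $\tau>0$ with probability not tending to zero. Then some $\theta_j$ is nonzero. After halving $c$, the testing result applies to the model in which every class is listed twice. Run the estimator on the first copy. Accept if the average of $b\,\widehat x^{\,v}$ over the second copy of class $j$ has absolute value at least $|\theta_j|\tau^{r_j}/2$. By Hoeffding's inequality, this test has Type~I error $e^{-\Omega(n)}$ and power not tending to zero. This contradicts the hardness of testing.
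\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}: Sparse Block Models}

\begin{proof}
Put $\eps=p^{-2}$ and $\gamma=\delta/100$. We define a parity model with one class for each arity $r\in[p]$, omitting $r=1$ if the marginal order is at least 2. If $\lambda<4^{-p}$, all classes are faint. Otherwise those with $r\le p/4$ are faint and the rest are long. Set
\[
(\Delta_r,\theta_r)=
\begin{cases}
\Big(\dfrac{3\delta\Delta}{4r^2},\ \dfrac{4r^2}{\delta}\dbinom pr\lambda\Big)&\text{for faint }r,\\[2ex]
(3\Delta,\ 1-\delta/2)&\text{for long }r.
\end{cases}
\]

\emph{The hypotheses of Theorem~\ref{thm:parity} hold for large $p$.} Since $\binom pr\le2^{0.82p}$ for $r\le p/4$, every faint class has $\binom pr\lambda\le2^{2-0.18p}$. Hence $\theta_r\le1/(5r^2)$. The first sum in \eqref{eq:cond} is at most
\[
\frac{12\Delta\lambda^2}{\delta}\sum_{r=1}^pr^6\binom pr^2p^{-2\max(r-2,0)}
\le\frac{12\Delta\lambda^2p^4}{\delta}\sum_{r\ge1}\frac{r^6}{(r!)^2}
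\le\frac{C}{\delta p^9}\le c\,\eps^4,
\]
where $C$ is an absolute constant. If there are long classes, then $\Delta\le16^p$, and these classes have $r>p/4\ge1/\gamma$ and $\theta_r\le1-20\gamma$. The second sum in \eqref{eq:cond} is then at most $3p^2\,16^p\,p^{-\gamma p/2}\le c\,\eps$.

\emph{The parity model simulates the block model.} Generate a Poisson number of candidates, with mean $2\Delta n$. For each candidate, choose $\omega\in\Omega$ uniformly. Then choose at most one nonempty $S\subseteq[p]$, taking each with probability $|\widehat\psi_\omega(S)|/\theta_{|S|}$. This is possible because these probabilities sum to at most
\[
\sum_{r\ge1}\frac{\delta}{4r^2}+\frac{1-\delta}{1-\delta/2}\le1.
\]
If $S$ was chosen, take an unused equation $(u,b)$ of arity $|S|$. Set $v_S=u$, draw the other indices uniformly, and keep $(v,\omega)$ if $b=\sgn\widehat\psi_\omega(S)$. If no set was chosen, draw $v$ uniformly and keep $(v,\omega)$ with probability $1/2$.

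In each case $v$ is uniform. Given $(v,\omega)$, the candidate is kept with probability $\psi_\omega(x_v)/2$ under $\PP_n$, and $1/2$ under $\QQ_n$. By Poisson thinning, the kept pairs have the laws in Definition~\ref{def:block}. The expected demand for each class is at most two thirds of its supply, so the supply runs out with probability $e^{-\Omega(n)}$. Any test or estimator for the block model therefore gives one for the parity model, and Theorem~\ref{thm:parity} applies.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem~\ref{thm:hsbm}: Hypergraph Stochastic Block Model}

\begin{proof}
We may assume that $\alpha\ne\beta$. Put $\lambda=2^{1-p}(\alpha-\beta)/d$, so that $\SNR=(p-1)d\lambda^2$. A $p$-set with labels $a$ is a hyperedge with probability $\mu=d\,\psi(a)/\binom n{p-1}$, where
\[
\psi(a)=1+\lambda\sum_{\substack{S\ne\emptyset\\|S|\text{ even}}}\prod_{i\in S}a_i.
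\]
For large $p$ we have $2^{p-1}|\lambda|=|\alpha-\beta|/d\le(1-\delta)/(1-2^{1-p})\le1-\delta/2$.

\emph{Hardness.} Consider the sparse block model with this single function $\psi$ and with $\Delta=3d/(2p)$. It has marginal order at least 2, and $\Delta\lambda^2\le2p^{-13}$ when $\SNR\le p^{-11}$. So Theorem~\ref{thm:block} applies, with $\delta/2$ and $|\lambda|$ in place of $\delta$ and $\lambda$.

Discard the tuples with a repeated index. Keep each remaining observation with probability $\frac23n^{p-1}/\big((p-1)!\binom n{p-1}\big)$, and forget order and multiplicity. Each $p$-set is now present independently with probability $1-e^{-\mu}$ in place of $\mu$. Under $\PP_n$ this changes the law by $O(n^{2-p})=o(1)$ in total variation. Under $\QQ_n$, where $\mu=d/\binom n{p-1}$, the new law has density at most $(e^{-\mu}/(1-\mu))^{\binom np}=1+o(1)$ with respect to the true one. So success probabilities change by $o(1)$, and Type~I errors grow by a factor of at most $1+o(1)$. This proves the first part.

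\emph{Exhaustive search.} Condition on $x$ with $|\sum_ux_u|\le n^{2/3}$, which holds with probability $1-o(1)$. For $x'$ with $|\sum_ux'_u|\le1$, let $U(x')$ count the hyperedges on which $x'$ is constant, and let $\tau=\langle x,x'\rangle/n$. Uniformly in $x'$,
\[
\EE U(x')=n\nu\big(1+\lambda g(\tau)\big)+o(n),\qquad
\nu=\frac{d}{p\,2^{p-1}},\qquad
g(\tau)=\frac{(1+\tau)^p+(1-\tau)^p}{2}-1.
\]
We have $|\lambda|g(1)\le1$, and $\SNR\ge p^32^{-p}$ gives $\nu\lambda^2g(1)^2\ge p/4$. In particular $\nu\ge1$. By Bernstein's inequality and a union bound, with probability $1-o(1)$ every $U(x')$ is within $10n\sqrt\nu$ of its mean.

Some balanced $x'$ has $\tau=1-o(1)$. Hence the maximizer of $\sgn(\lambda)U(x')$ satisfies
\[
\frac{g(\tau)}{g(1)}\ge1-\frac{20}{\sqrt{p/4}}-o(1)\ge\frac12
\]
for large $p$. This forces $(1+|\tau|)^p\ge2^{p-2}$, and so $|\tau|\ge1-3/p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sat}: Planted Satisfiability}

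\begin{proof}
Since $\One\{a=\omega\}=2^{-p}\sum_S\prod_{i\in S}\omega_ia_i$, every nonconstant Fourier coefficient of $\psi_\omega$ has absolute value
\[
\lambda=\frac{1-\eta}{2^p-(1-\eta)}\le\frac{1-\eta}{2^p-1}.
\]
These absolute values sum to at most $1-\eta$. The bound $\Delta\le4^p/p^{13}$ gives $\Delta\lambda^2\le2p^{-13}$. Apply Theorem~\ref{thm:block} with $\delta=\eta$.
\end{proof}

\end{document}
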